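\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title{Chaos in analytic convex billiards with two or more scatterers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the billiard in a planar domain
\[
\Omega=K_0\setminus\inte(K_1\cup\dots\cup K_k),
\]
where the sets $K_i$ are convex and have real-analytic boundaries of positive curvature.

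Such a billiard is known to be chaotic if the scatterers $K_1,\dots,K_k$ are small and the table is generic, or if $k\ge3$ and a no-eclipse condition holds. We prove that for $k\ge2$ no condition is needed: every such table has positive topological entropy and exponentially many periodic trajectories. For these tables this confirms, in a strong form, a conjecture of Gutkin on multiply connected billiards. The statement is false for $k=1$.

The proof rests on a compactness property of the shortest gap between two scatterers. When the separatrices of this gap do not split, chaos is produced by grazing collisions.
\end{abstract}

{\bf Keywords: billiards, scatterers, topological entropy, homoclinic trajectories, grazing, twist maps.}

\section{Introduction}
This paper concerns billiards in convex planar tables which contain convex obstacles. We show that, if the boundary is analytic and positively curved, two obstacles always produce chaos, whatever their size, shape and position.

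More precisely, a point moves with unit speed in
\begin{equation}\label{table}\tag{B}
\Omega=K_0\setminus\inte(K_1\cup\dots\cup K_k)
\end{equation}
and is reflected elastically at the boundary. We call $\partial K_0$ the \emph{wall} and $K_1,\dots,K_k$ the \emph{scatterers}. Our goal is to prove that the flow has positive topological entropy when $k\ge2$, that is, when the Euler characteristic of $\Omega$ is negative.

For $k=0$ the ellipse is integrable, and Birkhoff's conjecture asserts that it is the only such table; see \cite{KS,BM} and the recent preprint \cite{OA}. For $k=1$ the region between two confocal ellipses, or two concentric circles, is integrable. Gutkin \cite[\S4.3]{Gu} proposed, as an extension of Birkhoff's conjecture, that there are no other completely integrable multiply connected tables. For obstructions to analytic or polynomial first integrals we refer to Bolotin \cite{Bo90} and to \cite{KT}. Results of that kind do not provide chaotic trajectories.

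On a closed surface of negative Euler characteristic every geodesic flow has positive entropy, by a theorem of Dinaburg \cite{Di}. The proof minimizes length in homotopy classes, and it does not extend to \eqref{table}: shortest curves in $\Omega$, or in its double, may creep along the scatterers. See \cite{Wi} for related difficulties with non-convex tables.

To our knowledge, the general results on the entropy of \eqref{table} cover two situations. If $k\ge3$ and no scatterer meets the convex hull of two others, the trajectories which never reach the wall already form a subshift \cite{Mo}. If the scatterers are sufficiently small and a genericity condition holds, entropy is positive by the work of Foltin \cite{Fo} and Chen \cite{Ch}; see also \cite{BT,Bo16}. Generic tables without scatterers are treated in \cite{BDLGT,BFLS}. A result free of genericity assumptions was recently obtained by Baranzini and Terracini \cite{BaT} for a different model, with two attracting Newtonian centres.

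Here we remove the smallness, genericity and no-eclipse assumptions for analytic tables. We start from the hyperbolic two-bounce trajectory across the shortest gap between two scatterers. Its stable and unstable manifolds bound tubes of equal flux. The area argument of Conley and McGehee \cite{Co,McG} shows that such manifolds cross or coincide, provided that one tube returns to the other in bounded time; compare \cite{BGS,dPS}. Two difficulties have to be overcome.

First, no bound on the return time is available a priori, because the tube may meet other invariant sets. We show that along a family of returning trajectories each turn of the end point costs at least two reflections on the scatterers, and adds to the length at most the flux of the tube. For the shortest gap this flux is exactly the least possible length of two flights between scatterers. This balance leads to the required compactness.

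Second, the manifolds may coincide, and we are not allowed to perturb the table. In this case we prove that the separatrix is always met by a curve of grazing trajectories. The square-root singularities along this curve, familiar from impact systems \cite{No,PRK}, all have the same sign and cannot cancel. We construct a foliation in which the singular return map is a composition of monotone twist maps. On one side of the separatrix the singularity then opens gaps in the Aubry--Mather sets. Deriving chaos from a local obstruction to invariant curves goes back to \cite{Ma82,Hu,An}, and our last step is a version of Mather's constrained minimization \cite{Ma85}.

The plan is the following. In \S\ref{S.res} we give the hypotheses and the results. In \S\ref{S.prel} we describe the reflections and the flow near a shortest gap. In \S\ref{S.cont} we prove that the invariant manifolds cross or coincide, and in \S\ref{S.proof} we construct chaotic trajectories in both cases. In \S\ref{S.ent} we deduce the statements on entropy and integrability, and \S\ref{S.ex} contains examples.

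\section{Statement of the results}\label{S.res}
\subsection{Assumptions and notation}
Our hypotheses are the following.
\begin{description}
\item[H1] The sets $K_0,\dots,K_k\subset\R^2$ are compact and convex, and their boundaries are real-analytic curves of positive curvature. The sets $K_1,\dots,K_k$ are pairwise disjoint and lie in $\inte K_0$.
\item[H2] $k\ge2$.
\end{description}
The phase space $M$ consists of the pairs $(q,v)\in\Omega\times S^1$ which are not tangent to the wall, each incoming vector at $\partial\Omega$ being identified with its reflection. Reflections do not accumulate in finite time \cite{Ha}, and a trajectory tangent to a scatterer goes straight on. The resulting flow $\Phi^t$ on $M$ is continuous and reversible, and it preserves the finite Liouville measure.

A \emph{contact} is a reflection or a tangency, and a \emph{flight} is the segment between consecutive contacts. The letter $C$, without indices, denotes constants which may change from line to line.

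\subsection{Main results}
\begin{theorem}\label{main1}
Assume \textbf{H1} and \textbf{H2}. Then the flow has the following property.
\begin{description}
\item[C] There are a compact subset $\Xi$ of a local cross-section and a homeomorphism $F(z)=\Phi^{t(z)}(z)$ of $\Xi$, with $t>0$ continuous, such that $F$ is semi-conjugate onto an irreducible subshift of finite type of positive entropy. For all large $n$, each sequence of period $n$ is the image of a fixed point of $F^n$.
\end{description}
\end{theorem}

\begin{theorem}\label{main2}
Assume \textbf{H1} and \textbf{H2}. Then $\Phi^t$ has positive topological entropy on a compact invariant subset of $M$. Moreover, there is $c>0$ such that for all large $T$ there are at least $e^{cT}$ distinct periodic trajectories of length at most $T$.
\end{theorem}

Complete integrability can be defined in several ways. We use only the following weak requirement, which involves no differentiability. Call a billiard \emph{weakly integrable} if each recurrent trajectory is periodic or lies on a compact invariant topological surface.

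\begin{cor}\label{gutkin}
No table satisfying \textbf{H1} and \textbf{H2} is weakly integrable.
\end{cor}

\begin{remark}
Hypothesis \textbf{H2} cannot be dropped, see Example \ref{ex2}. We do not classify the tables of zero entropy with one scatterer, and we make no claim about non-convex or merely smooth boundary components. Gutkin's conjecture is therefore settled here only in the class \textbf{H1}, \textbf{H2}.
\end{remark}

\section{Preliminary constructions}\label{S.prel}
\subsection{Reflection of oriented lines}
Set $v(\theta)=(\cos\theta,\sin\theta)$ and $n(\theta)=(\sin\theta,-\cos\theta)$. The line $\langle q,n(\theta)\rangle=p$, oriented by $v(\theta)$, has coordinates $(\theta,p)$. The lines form a cylinder $\mathcal L$, oriented by the area form $dp\wedge d\theta$. On $M$ we use the form
\begin{equation}\label{lambda}
\lambda=\langle v,dq\rangle=p\,d\theta+d\langle q,v\rangle .
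\end{equation}

Let $f(\varphi)=\max_{K_i}\langle\cdot,n(\varphi)\rangle$, so that $\rho=f+f''>0$. The exterior reflection at the point of $\partial K_i$ with outer normal $n(\varphi)$ is
\begin{equation}\label{refl}
(\varphi+\delta,\ f\cos\delta+f'\sin\delta)\longmapsto(\varphi-\delta,\ f\cos\delta-f'\sin\delta),\qquad 0\le\delta\le\pi .
\end{equation}
We extend it by the identity to the lines which miss $K_i$. This gives a homeomorphism $G_i:(\theta,p)\mapsto(\theta',p')$ of $\mathcal L$ which preserves area and orientation. Reflection at the wall is $G_0^{-1}$.

We use the same symbol for the lift to $\R^2$ given by \eqref{refl}. It is the identity above the band of lines meeting $K_i$, and a translation by $-2\pi$ below it. For fixed $\theta$ we have $dp/d\delta=-\rho\sin\delta$, and for fixed $\theta'$ we have $dp'/d\delta=-\rho\sin\delta$. Hence
\begin{equation}\label{tw}
\begin{gathered}
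\theta'\text{ is nondecreasing in $p$ for fixed }\theta,\\
\theta\text{ is nonincreasing in $p'$ for fixed }\theta'.
\end{gathered}
\end{equation}

A finite piece of trajectory determines a \emph{word}: the composition of one factor $G_i$ or $G_0^{-1}$ for each contact, tangencies included. The same word maps the first line of every nearby trajectory to its last line.

In the plane $(\theta,p)$ we measure directions clockwise from $\partial/\partial p$. For $z\ne z'$ let $\psi_i(z,z')$ be the angle from $z'-z$ to $G_iz'-G_iz$. Since $G_i$ preserves orientation, $\psi_i$ has a continuous real determination. We choose the one which vanishes on pairs above the band; it is symmetric in $z,z'$ and invariant under deck translations. A factor $G_i^{-1}$ is given the opposite angle, and the angle of a composition is the sum of the angles of its factors.

\begin{lemma}\label{angle}
The function $\psi_i$ also vanishes on pairs below the band. A composition of $N$ factors $G_i$ and $m$ factors $G_i^{-1}$, with arbitrary indices and in any order, has angle in $[-(m+1)\pi,(N+1)\pi]$.
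\end{lemma}
\begin{proof}
The pairs for which $z'-z$ has direction $\alpha\in(0,\pi)$ form a connected set. By \eqref{tw}, $G_iz'$ is never directly above $G_iz$ on this set. So $\alpha+\psi_i$ avoids $2\pi\Z$, and therefore lies in $(0,2\pi)$. This proves the first claim. By symmetry and continuity, $G_i$ sends a direction in $[j\pi,(j+1)\pi]$ to one in $[j\pi,(j+2)\pi]$, for every $j\in\Z$. In the same way $G_i^{-1}$ sends it to $[(j-1)\pi,(j+1)\pi]$. The second claim follows by induction.
\end{proof}

The next lemma converts such bounds into bounds on winding numbers.

\begin{lemma}\label{arc}
Let $b:[0,1]\to\mathbb C$ be continuous and injective, and let $\Theta_b(s,t)$, $s<t$, be a continuous argument of $b(t)-b(s)$. Suppose that near the diagonal $\Theta_b$ takes values in an interval of length $W$. Then, for every $z$ off the arc, a continuous argument of $b-z$ has oscillation at most $W+2\pi$.
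\end{lemma}
\begin{proof}
The arc $\zeta=\log(b-z)$ is simple. With a suitable determination,
\[
\Theta_b(s,t)=\operatorname{Im}\zeta(s)+\Theta_\zeta(s,t)+o(1)\qquad\text{as }t-s\to0 .
\]
Let $s_1<s_2$ be points where $\operatorname{Im}\zeta$ takes its two extreme values. The chords of $\zeta$ starting at $s_1$ lie in a closed half-plane, and so do those ending at $s_2$. Thus $\Theta_\zeta(s_1,\cdot)$ and $\Theta_\zeta(\cdot,s_2)$ both stay within $\pi$ of $\Theta_\zeta(s_1,s_2)$. Now use the displayed formula at $s_1$ and at $s_2$.
\end{proof}

We also need the behaviour at tangencies. Consider a local homeomorphism which maps an analytic arc onto an analytic arc. Use positively oriented analytic coordinates $(\nu,t)$ and $(\bar\nu,\bar t)$ in which the arcs are $\nu=0$ and $\bar\nu=0$, and put $r=\sqrt{|\nu|}$. We say that the map is of \emph{square-root type} if on each closed side $\pm\nu\ge0$ it is analytic in $(r,t)$ and
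\begin{equation}\label{sq}
\bar t=g(t)\pm g'(t)c_\pm(t)\,r+O(r^2),\qquad \bar\nu=\nu\,U_\pm(r,t),
\end{equation}
with $U_\pm$ analytic, $g'U_\pm>0$ and $c_\pm\ge0$. It is \emph{singular} if $c_++c_->0$.

\begin{lemma}\label{sqrt}
Along each of the two curves of lines tangent to $K_i$, the map $G_i$ is singular of square-root type. A composition of maps of square-root type along corresponding arcs is of square-root type, and it is singular if one factor is singular.
\end{lemma}
\begin{proof}
Near $\delta=0$ take $\nu=p-f(\theta)$ and $t=\theta$. By \eqref{refl}, both $\nu$ and $\bar\nu$ have the form $-\rho\delta^2/2+O(\delta^3)$, and $\bar t=t-2\delta$. So $c_->0$ and $c_+=0$. Near $\delta=\pi$ take $\nu=p+f(\theta-\pi)$; the same computation gives $c_+>0$ and $c_-=0$.

If \eqref{sq} is followed by a map whose coefficient on the relevant side is $\tilde c$, substitution gives the coefficient $c_\pm+\tilde c\,|U_\pm|^{1/2}/|g'|$ for the composition.
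\end{proof}
Note that an orientation preserving analytic diffeomorphism is of square-root type, with $c_\pm=0$.

\subsection{Definable sets}
We say \emph{definable} for globally subanalytic. By \textbf{H1} and \eqref{refl} the maps $G_i$ are definable. So is the flow on a compact definable subset of $M$ for bounded times, since finitely many words describe it. We use the following standard facts, see \cite{DM}.
\begin{description}
\item[D1] A definable set has finitely many components, and their number is bounded in a definable family. A definable set of dimension at most one is a finite union of points and analytic arcs.
\item[D2] A point in the closure of a definable set is the limit of a definable curve in that set. A definable function of one variable is piecewise analytic and piecewise monotone.
\item[D3] In a compact connected definable set, any two points are joined by a simple arc from a fixed definable family. These arcs have uniformly bounded length.
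\end{description}
By \textbf{D1}, a continuous real lift of a definable circle-valued map on a connected set has bounded oscillation, uniformly in definable families. To see this, cover the circle by short arcs and count the components of their preimages.

\subsection{The shortest gaps}
Let $\ell$ be the least distance between two different scatterers. A \emph{neck} is a segment $\sigma$ of length $\ell$ joining two scatterers $K_i,K_j$. It meets no other component of $\partial\Omega$, and distinct necks are disjoint by the triangle inequality. It carries a periodic trajectory $\gamma$ of length $2\ell$. The linearized return map of $\gamma$, written in the transverse displacement and the angle, has positive entries. Hence $\gamma$ is hyperbolic, with one stable and one unstable branch on each side of $\sigma$.

Choose Cartesian coordinates $(X,Y)$ with $\sigma=\{0\}\times[-\ell/2,\ell/2]$ and $K_i\subset\{Y\ge\ell/2\}$. The \emph{strip} of $\sigma$ is the component of $\Omega\cap\{|X|\le d\}$ which contains $\sigma$. We fix $d$ so small that the strips are disjoint, each touches only its own two scatterers, and the local invariant manifolds of $\gamma$ have no tangencies in it. The two vertical sides of a strip are its \emph{gates}. A \emph{visit} is a maximal piece of trajectory in a strip.

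At a reflection in the strip, the jump of $\dot X$ has the sign of $X$. So $|X|$ is a convex function of time along a visit. It follows that a visit other than $\gamma$ either avoids $\sigma$, or crosses it once and joins opposite gates. An infinite visit is asymptotic to $\gamma$.

For a gate $e$, let $\Sigma_e^+$ be the set of phase points on $e$ at which both one-sided velocities point strictly out of the strip. Let $\Sigma_e^-$ be its time reversal. These are topological cross-sections of the flow. Let $D_e^\pm\subset\Sigma^\pm_e$ consist of the points whose visit crosses $\sigma$ or is infinite, and let $S_e^\pm\subset D_e^\pm$ correspond to the infinite visits. We omit the index $e$ for the union over all gates.

\begin{lemma}\label{neck}
\begin{enumerate}
\item[(i)] $D_e^\pm$ is a closed definable disc with boundary $S_e^\pm$.
\item[(ii)] A neighbourhood of $S_e^\pm$ in $\Sigma_e^\pm$, called its \emph{collar}, has definable coordinates $(u,\eta)\in\R/\Z\times(-\eta_0,\eta_0)$ in which $D_e^\pm$ is given by $\eta\ge0$. They are analytic coordinates on the corresponding set of trajectories. In the direction of increasing $u$ we have $\oint_{S_e^\pm}\lambda=2\ell$.
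\item[(iii)] A visit which enters at $(u,\eta)$, $\eta\neq0$, leaves at
\begin{equation}\label{L}
L(u,\eta)=(u+I(\eta),\eta),\qquad I(\eta)=-\frac{\log|\eta|}{\Lambda(\eta)},
\end{equation}
where $\Lambda>0$ is analytic. It leaves through the opposite gate if $\eta>0$, and through the same gate if $\eta<0$. Its duration is $2\ell I(\eta)+O(1)$.
\item[(iv)] Remove the wall and all scatterers except $K_i,K_j$. Then the forward trajectory of each $z\in D_e^+$ escapes along a line $\iota^+(z)$. The map $\iota^+$ is a definable embedding onto a disc of area $2\ell$ in $\mathcal L$. The same holds for the map $\iota^-$ defined on $D_e^-$ by backward trajectories.
\end{enumerate}
\end{lemma}
\begin{proof}
By Moser's theorem \cite{Mos}, in suitable analytic coordinates the return map of $\gamma$ is $(w_1,w_2)\mapsto(e^{\Lambda}w_1,e^{-\Lambda}w_2)$, where $\Lambda$ depends only on $\eta=-w_1w_2$. We choose signs so that both positive half-axes lie in $X>0$. Then a visit near $\gamma$ crosses $\sigma$ exactly when $\eta>0$. The quantities
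\[
u^+=-\Lambda^{-1}\log|w_1|,\qquad u^-=\Lambda^{-1}\log|w_2|\pmod 1
\]
are invariant under the return map. We take $(u^\pm,\eta)$ as coordinates near $S^\pm_e$, and \eqref{L} follows. The return time is $2\ell+O(|w|)$, which gives the duration. The loop $S_e^\pm$ is homotopic to $\gamma$ in a branch of an invariant manifold, on which $\lambda$ is closed. This proves (ii) and (iii).

The flow identifies $D_e^+\setminus S_e^+$ with the set of phase points on $\sigma$ directed towards $e$. This is a rectangle $[0,\ell]\times(-1,1)$ whose two closed sides are each folded in half, so it is an open disc. Together with (ii) this gives (i).

For (iv) let $e$ lie in $X>0$. We claim that $\dot X$ never decreases. Consider a flight ending at $q\in\partial K_i$, with $X(q)>0$ and outer normal $n$. By induction it contains a point $q^-$ with $X\ge0$ and $Y\le\ell/2$. If $q_0=(0,\ell/2)$, then
\[
\langle n,q-q_0\rangle>0,\qquad\langle n,q^--q\rangle\ge0 .
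\]
If $n_X<0$, the first inequality forces $n_Y>0$. Then $\langle n,q^--q_0\rangle\le0$, which contradicts the sum of the two. The same argument applies to $K_j$, and the claim follows. Thus the trajectory escapes and meets $D_e^+$ only once. Locally $\iota^+$ is given by a word, so it is continuous, definable and area preserving. Finally, the lines crossing $\sigma$ in one direction have area $2\ell$.
\end{proof}

\section{A continuation argument}\label{S.cont}
A \emph{passage} is a piece of trajectory $c$ which goes from a point $a(c)\in\Sigma^+$ to a point $b(c)\in\Sigma^-$ and crosses no neck. We write $\tau(c)$ for its duration. A passage from $D^+$ to $D^-$ is a \emph{link}.

The condition of crossing no neck means that no interior point of $c$ lies in $D^-$. An interior point can never lie on $S^-$, so this condition is both open and closed. We obtain the following properties.
\begin{itemize}
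\item The passages form a surface, on which $a$ and $b$ are local homeomorphisms.
\item A link is determined by either of its end points.
\item The links of duration at most $T$ form a compact definable set.
\item The time reversal of a link is a link.
\end{itemize}
Along a continuous definable family $c(s)$ of passages, the first variation of length gives
\begin{equation}\label{var}
\tau(c(s))-\tau(c(0))=\int_{b\circ c|_{[0,s]}}\lambda-\int_{a\circ c|_{[0,s]}}\lambda .
\end{equation}
Apply the same formula to the trajectories of Lemma \ref{neck}(iv), with a fixed long duration, and use \eqref{lambda}. It follows that for a definable path in $D_e^\pm$ the integral of $\lambda$ differs from that of $p\,d\theta$ over its image under $\iota^\pm$ by a uniformly bounded amount, and by zero if the path is closed.

We say that $e$ is \emph{matched} to $e'$ if there is a continuous family of links from all the points of $S_e^+$ to $D_{e'}^-$. We say that $e$ \emph{crosses} $e'$ if there is a continuous family of passages from the points of a closed arc of $S_e^+$ to the collar of $S^-_{e'}$, which arrive with $\eta>0$ at one end of the arc and with $\eta<0$ at the other. The purpose of this section is to prove the following alternative.

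\begin{theorem}\label{alt}
Assume \textbf{H1} and \textbf{H2}. Then one of the following holds.
\begin{description}
\item[Case 1] There are gates $e,e'$, possibly equal, such that $e$ crosses $e'$ and $e'$ crosses $e$.
\item[Case 2] Every gate is matched.
\end{description}
\end{theorem}

The main step is the next proposition.

\begin{proposition}\label{lift}
Let $\alpha:[0,1]\to D_e^+$ be a definable simple arc, and let $c(s)$, $0\le s<1$, be a continuous family of links with $a(c(s))=\alpha(s)$. Then the durations are bounded, and the family extends continuously to $s=1$.
\end{proposition}

Its proof needs two lemmas.

\begin{lemma}\label{match}
If $e$ is matched to $e'$, the nearby passages define an area preserving definable homeomorphism $P$ between neighbourhoods of $S_e^+$ and $S_{e'}^-$. It maps $S_e^+$ onto $S_{e'}^-$, and it preserves the direction of $u$ and the sign of $\eta$. Moreover $e'$ is matched to $e$.
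\end{lemma}
\begin{proof}
The end points of the links give a Jordan curve in the disc $\iota^-(D_{e'}^-)$. By \eqref{var}, the integral of $p\,d\theta$ over it is $2\ell$, the same as over $\iota^+(S_e^+)$. So the curve encloses the whole area of the disc and must be its boundary. The two integrals have the same sign, and words preserve orientation. Hence the inner side is mapped to the inner side. The direction of $u$ is preserved by Lemma \ref{neck}(ii). The last claim follows by time reversal.
\end{proof}

In the setting of Proposition \ref{lift}, write $\tau(s)=\tau(c(s))$ and let $N(s)$ be the number of contacts of $c(s)$ with the scatterers. This function is locally bounded. Reflections at the wall are always transversal, so their number $m$ does not depend on $s$. A flight between two scatterers has length at least $\ell$, whence
\begin{equation}\label{low}
\tau(s)\ge\ell\,(N(s)-m-1).
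\end{equation}
The reverse inequality holds with the same coefficient $\ell$, in the following sense.

\begin{lemma}\label{sharp}
Let $N^*(s)=\max_{[0,s]}N$. Then $\tau(s)\le\ell N^*(s)+C$ for all $s<1$.
\end{lemma}
\begin{proof}
Lift the simple arcs $\tilde a=\iota^+\circ\alpha$ and $\tilde b=\iota^-\circ b\circ c$ to $\R^2$. Let $\Theta_{\tilde a}$ and $\Theta_{\tilde b}$ be continuous determinations of the directions of their chords. Since $\alpha$ is definable on $[0,1]$, both $\Theta_{\tilde a}$ and the last integral in \eqref{var} are bounded.

For $s$ near a given $s_0$, the line $\tilde b(s)$ is the image of $\tilde a(s)$ under a fixed composition. It first undoes the word of $\iota^+$, then applies the word of $c(s_0)$, and finally follows the backward trajectory which defines $\iota^-$. If an end of $c(s_0)$ is a contact, we prolong $c(s_0)$ slightly; that contact then gives two adjacent factors which cancel. The composition has $N(s_0)$ direct factors and at most $m+C$ inverse factors.

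Near $(s_0,s_0)$, the difference $\Theta_{\tilde b}-\Theta_{\tilde a}$ equals the angle of this composition plus a multiple of $2\pi$. When $s_0$ is moved slightly, the composition can only lose cancelling pairs, or factors whose scatterer is now missed. These contribute no angle, so the multiple does not depend on $s_0$. By Lemma \ref{angle}, the values of $\Theta_{\tilde b}$ near the diagonal of $[0,s]^2$ lie in an interval of length $\pi N^*(s)+C$.

Close $\tilde b|_{[0,s]}$ by an arc given by \textbf{D3}, inside the disc of Lemma \ref{neck}(iv) which contains it. The winding number of the resulting loop vanishes outside the disc. By Lemma \ref{arc} its absolute value is at most $N^*(s)/2+C$ inside. The disc has area $2\ell$, so Green's formula gives
\[
\Big|\int_{\tilde b|_{[0,s]}}p\,d\theta\Big|\le\ell N^*(s)+C .
\]
We conclude by \eqref{var}.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{lift}}]
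If $\tau$ is bounded, every limit of $c(s)$ as $s\to1$ is the unique link starting at $\alpha(1)$, and we are done. Suppose that $\tau$ is unbounded. By Lemma \ref{sharp} there are $s_n\to1$ with $N(s_n)=N^*(s_n)\to\infty$. Using also \eqref{low}, we get
\begin{equation}\label{rec}
\tau(s_n)\le\ell N(s_n)+C,\qquad\tau(s)\le\tau(s_n)+C\quad\text{for }s\le s_n .
\end{equation}

\emph{Step 1: the links $c(s_n)$ break at necks.} By \eqref{rec}, the amounts by which the flights between scatterers exceed $\ell$ have bounded sum. There are at most $2m+2$ other straight pieces. A flight between scatterers of length close to $\ell$ is close to a neck. Hence $c(s_n)$ spends a bounded time outside any given neighbourhood of the trajectories $\gamma$.

Along a subsequence, $c(s_n)$ therefore consists of passages $c_0^n,\dots,c_j^n$ of bounded duration, separated by $j\ge1$ visits whose durations tend to infinity. These visits cross no neck. So the $i$-th one enters and leaves through the same gate $e_i$, with $\eta<0$ and $\eta\to0$. We may assume that $c_i^n$ converges to a link $c_i$.

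For $1\le i\le j$, call a link \emph{of type $i$} if it starts on $S_{e_i}^+$ and, when $i<j$, ends on $S^-_{e_{i+1}}$. Then $c_i$ is of type $i$.

\emph{Step 2: no $e_i$ is matched.} Suppose that $e_i$ is matched to $e'$. Since $c_i^n$ starts with $\eta<0$, by Lemma \ref{match} it ends outside $D^-$. Thus $i<j$, and $e_{i+1}=e'$ is matched too. Repeating the argument, we reach a contradiction at $i=j$.

\emph{Step 3: neighbourhoods of the pieces.} Fix a large $T$. Let $\mathcal Z_i$ be the component of $c_i$ in the compact definable set of links of type $i$ and duration at most $T$. The map $a$ embeds $\mathcal Z_i$ in $S_{e_i}^+$, and it is not onto by Step 2. So $\mathcal Z_i$ is a point or an arc, and so is $b(\mathcal Z_i)$. By \textbf{D1} we can choose a compact neighbourhood $\mathcal V_i$ of $\mathcal Z_i$ in the surface of passages such that:
\begin{enumerate}
\item[(a)] $u\circ a$ has a continuous real lift on $\mathcal V_i$ with oscillation less than $1$, and so does $u\circ b$ if $i<j$;
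\item[(b)] every link of type $i$ on the boundary of $\mathcal V_i$ has duration greater than $T$.
\end{enumerate}
Also, $c_0$ extends to a continuous family of passages $c_0(s)$ starting at $\alpha(s)$, $s_*\le s\le1$, along which $u\circ b$ has oscillation less than $1$.

\emph{Step 4: the decomposition persists.} Let $n$ be large, and decrease $s$ from $s_n$. Let $[r_n,s_n]\subset[s_*,s_n]$ be the maximal interval on which the decomposition of $c(s)$ continues, with first piece $c_0(s)$ and with $i$-th piece in $\mathcal V_i$. Let $I_i(s)$ be the value of $I$ on the $i$-th visit. By \eqref{L} it is congruent modulo $1$ to the difference between the exit and entrance values of $u$. Continuity and (a) give
\begin{equation}\label{depth}
|I_i(s)-I_i(s_n)|\le2\qquad\text{on }[r_n,s_n].
\end{equation}
So all $j$ visits remain long, and their values of $\eta$ tend to zero uniformly as $n\to\infty$. Since $\tau(s_*)$ is finite, $r_n>s_*$ for large $n$.

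Hence some piece of $c(r_n)$ lies on the boundary of its $\mathcal V_i$. Any limit of such pieces is a link of type $i$, so by (b) the piece lasts longer than $T$ for large $n$. By \eqref{depth} and Lemma \ref{neck}(iii), the durations of the visits change by an amount bounded independently of $T$. Therefore
\[
\tau(r_n)\ge\tau(s_n)+T-\sum_{i=0}^j\tau(c_i)-C,
\]
with $C$ independent of $T$. For large $T$ this contradicts \eqref{rec}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{alt}}]
Suppose first that some link has exactly one end on the boundary of its disc. By time reversal we may assume that it goes from $S_e^+$ to $\inte D_{e'}^-$. Move its initial point along $S_e^+$. By Proposition \ref{lift}, it continues as a link on a closed parameter interval. It cannot continue all the way round: by uniqueness the family would close up, and Lemma \ref{match} would put all its end points on $S_{e'}^-$. So some passages just beyond the interval end outside $D_{e'}^-$. Restricting to a subarc, we see that $e$ crosses $e'$.

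Now push that subarc slightly into $\inte D_e^+$. The final value of $\eta$ still changes sign, so there is a link from $\inte D_e^+$ to $S_{e'}^-$. Its reversal goes from $S_{e'}^+$ to $\inte D_e^-$, and hence $e'$ crosses $e$. This is Case 1.

Suppose next that there is no such link, and fix $e$. By Poincar\'e recurrence, some link starts in $\inte D_e^+$. Join its initial point to a given $z\in S_e^+$ by a definable simple arc which is interior except at $z$. Links starting in the interior end in the interior, which is an open condition. So by Proposition \ref{lift} the link continues up to $z$.

Let $P$ be the local passage map defined by the link at $z$, on a neighbourhood $U$ such that $U\cap\inte D_e^+$ is connected. The image of this set meets $\inte D^-$ and avoids $S^-$, so it lies in $\inte D^-$. Thus $P(U\cap S_e^+)\subset D^-$. By uniqueness, these local families form a continuous family of links over $S_e^+$. This is Case 2.
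\end{proof}

\section{Proof of Theorem \ref{main1}}\label{S.proof}
We treat the two cases of Theorem \ref{alt} separately. On either half of a collar we use $(u,I)$ as coordinates, so that $L(u,I)=(u+I,I)$.

\subsection{Case 1: the separatrices cross}
This case follows a known pattern. A change of sign and an unbounded transit time replace transversality, as in \cite{BW} for diffeomorphisms and in \cite{CFP} for piecewise-smooth systems.

Let $R,R'$ be rectangles, $E\subset R$ a compact set and $F$ a continuous map on $E$. We say that $(E,F)$ \emph{stretches} $R$ to $R'$ if every path in $R$ joining the vertical sides has a subpath in $E$ whose image lies in $R'$ and joins its vertical sides. This relation is preserved under composition.

\begin{known}[\cite{PZ}]\label{PZ}
If $(E,F)$ stretches $R$ to $R$, then $F$ has a fixed point in $E$.
\end{known}

Let $J\subset S_e^+$ and $J'\subset S_{e'}^+$ be the arcs of the two crossings. The corresponding passage maps $P,P'$ are embeddings of thin neighbourhoods of $J,J'$. Let $B$ bound the absolute values of real lifts of $u\circ P$ and $u\circ P'$. In the half-collars $\eta<0$ take
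\[
R=J\times[I_0,I_0+2B+4],\qquad R'=J'\times[I_0,I_0+2B+4].
\]
If $I_0$ is large, $P$ maps one vertical side of $R$ into $\{\eta>0\}$ and the other into $\{\eta<0,\ I<I_0\}$.

A path joining these sides has a subpath on which $\eta\circ P<0$ and $I\circ P$ runs through exactly the interval $[I_0,I_0+2B+4]$. On this subpath the lift of $u\circ L\circ P$ covers $[I_0+B,I_0+B+4]$, which contains two fixed disjoint integer translates of $J'$. Their preimages give two disjoint compact subsets of $R$, on each of which $L\circ P$ stretches $R$ to $R'$. In the same way $L\circ P'$ stretches $R'$ to $R$.

So there are disjoint compact sets $E_0,E_1\subset R$ on each of which the injective map $F=L\circ P'\circ L\circ P$ stretches $R$ to $R$. Let $\Xi$ be the set of points whose full orbit stays in $E_0\cup E_1$. The itinerary map $\Xi\to\{0,1\}^\Z$ is continuous. By Theorem \ref{PZ}, applied to compositions, each sequence of period $n$ comes from a fixed point of $F^n$. The image is closed, hence it is the whole shift. This proves \textbf{C} in Case 1.

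\subsection{Case 2: the separatrices coincide}
Now each gate has a map $P$ as in Lemma \ref{match}. Consider the points near $S^+_e$ whose passage has a tangency. They form a definable set. Locally it is a finite union of topological arcs, one for each tangency, namely the preimages of the curves of tangent lines. By \textbf{D1} and \textbf{D2}, for large $I$ it consists of finitely many disjoint analytic graphs $u=Z(I)$ in each half-collar. We call them \emph{grazing curves}. Their images under $P$ are analytic graphs too, and off these curves $P$ is an analytic diffeomorphism.

Near a grazing curve, let $w=u-Z(I)$. Let $\bar w$ be the horizontal offset of the image point from the image curve, and $\bar I$ its height.

\begin{lemma}\label{graze}
Each half-collar of $S_e^+$ contains a grazing curve, and $P$ is singular of square-root type along every grazing curve. In one of the two half-collars we have, locally uniformly in $I$,
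\begin{equation}\label{kick}
\bar I=g(I)\mp c_\pm(I)\sqrt{|w|}+O(|w|),\qquad \bar w=O(|w|)\qquad\text{for }\pm w\ge0,
\end{equation}
where $g'>0$, $c_\pm\ge0$ and $c_++c_->0$.
\end{lemma}
\begin{proof}
Suppose that a circle $\eta=\text{const}$ near $S_e^+$ meets no grazing curve. Follow the corresponding trajectories from the section $(w_1,w_2)$ of Lemma \ref{neck}, and count their reflections before the first contact with a boundary component other than $\partial K_i,\partial K_j$. This contact occurs during the passage or during the visit which follows it, because with $K_i,K_j$ alone $|X|$ keeps increasing. There are no tangencies, so the count is constant as $w_1$ runs through a fundamental interval. But the two ends of that interval give the same trajectory, started one period apart, so their counts differ by $2$. This contradiction proves the first claim.

At a point of a grazing curve, each tangency of the passage defines an arc of grazing points. All these arcs must coincide locally with the curve. So $P$ is a composition of analytic diffeomorphisms and of maps $G_i$, along corresponding arcs, and Lemma \ref{sqrt} applies.

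The coordinates $(u,I)$ have opposite orientations in the two half-collars. Choose the one where they are negatively oriented; by Lemma \ref{match} the same is true in its image. Then \eqref{kick} is \eqref{sq} with $\nu=-w$ and $t=I$, the factor $g'$ being absorbed in $c_\pm$. We have $g'>0$ because $g'\neq0$ and $g(I)\to\infty$.
\end{proof}

Fix a gate $e_0$, and choose the sign of $\eta$ for which \eqref{kick} holds at $e_0$. The maps $L\circ P$ permute the outgoing half-collars with this sign. Let $A_0,\dots,A_{r-1}$ be the cycle of $e_0$, with indices modulo $r$, each $A_j$ being restricted to $I\ge I_0$ with $I_0$ large. For large $I$ the map $F_j=L\circ P_j$ sends $A_j$ into $A_{j+1}$.

The maps $P_j$ have unbounded derivatives, and $F_j$ need not twist the lines $u=\text{const}$. We replace these lines by other curves. Call a vector \emph{steep} if $|du|<dI/4$ on it.

\begin{lemma}\label{fol}
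If $I_0$ is large, $A_j$ has a smooth foliation by steep graphs over $[I_0,\infty)$ whose images under $P_j$ are steep graphs too. The grazing curves are leaves.
\end{lemma}
\begin{proof}
Consider a definable curve in a half-collar along which $\eta\to0$. By \textbf{D2}, $u$ converges and $\eta\,du/d\eta$ has a limit in $[-\infty,\infty]$. This limit must be $0$, since otherwise $u$ would diverge. The same applies to the image curve under $P_j$.

Fix a small $\varepsilon>0$. Consider the points off the grazing curves at which no vector satisfies $|du|<-\varepsilon\,d\eta/\eta$ together with its image under $DP_j$. They form a definable set. If it accumulated at $\eta=0$, it would contain a curve as above, and the velocity of that curve would give a contradiction. Since $dI\sim-d\eta/(\Lambda(0)\eta)$, we conclude that for large $I$ every point off the grazing curves has a steep vector with steep image. This condition is open, and it is convex in the vector.

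For large $I$ the grazing curves and their images are also steep. Near such a curve take the field $\partial/\partial I$ in the coordinates $(w,I)$. By \eqref{sq}, its image is continuous up to the curve from both sides. So this field is steep, with steep image, in a neighbourhood of the curve.

A partition of unity now gives a smooth vector field with $dI=1$ which is steep, has steep image, and equals the last field near the grazing curves. Its integral curves are the leaves.
\end{proof}

We pass to the universal covers and label each leaf by the value $x$ of $u$ at $I=I_0$. Choose $y$, increasing with $I$, so that the invariant area is $dx\,dy$. Fix the additive constant in $y$ so that, for an essential graph, $-\oint y\,dx$ is the area between the graph and $S^+$.

The image of a leaf under $F_j$ is a graph with $3/4<du/dI<5/4$, and these graphs are ordered like their labels. Hence there is $R_0$ such that, for $x'-x\ge R_0$, the image of the leaf $x$ meets the leaf $x'$ exactly once. The height of the intersection is comparable to $x'-x$. It increases strictly with $x'$ and decreases strictly with $x$.

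Thus $F_j(x,y)=(x',y')$ determines $y$ and $y'$ as continuous functions of $(x,x')$. Preservation of area says that $y'dx'-y\,dx$ has zero integral around rectangles. So there is a $C^1$ function $h_j$ with
\begin{equation}\label{gen}
\begin{aligned}
y&=-\partial_1h_j(x,x'),&&\text{strictly increasing in }x',\\
y'&=\partial_2h_j(x,x'),&&\text{strictly decreasing in }x.
\end{aligned}
\end{equation}
Our normalization of $y$ gives $h_j(x+1,x'+1)=h_j(x,x')$.

We extend $h_j$ to $x'-x<R_0$ as $U(x)+V(x')+\frac12(R_0-x'+x)^2$, with $U,V$ chosen to match the values and first derivatives on $x'-x=R_0$. Then we add the same large multiple of $x'-x$ to every $h_j$, which only shifts $y$ by a constant. Now the $h_j$ are defined on $\R^2$, are periodic, have the monotonicity in \eqref{gen}, and tend to $+\infty$ as $|x'-x|\to\infty$.

A sequence $(x_j)$ is \emph{stationary} if $\partial_2h_{j-1}(x_{j-1},x_j)+\partial_1h_j(x_j,x_{j+1})=0$ for all $j$. If all its steps $x_{j+1}-x_j$ exceed $R_0$, it represents a billiard trajectory. An upper bound on one step gives an upper bound on the adjacent steps. Indeed, by \eqref{gen} it bounds the height $I$ on the leaves at its two ends, and this height is comparable to an adjacent step whenever that step exceeds $R_0$. We can therefore fix a large irrational $\omega$ such that
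\begin{equation}\label{real}
\begin{gathered}
\text{a stationary sequence with }x_{r(n+1)}-x_{rn}\ge\omega-3\text{ for all }n\\
\text{represents a billiard trajectory.}
\end{gathered}
\end{equation}

Two standard facts follow from \eqref{gen}. First, replacing two sequences by their pointwise minimum and maximum does not increase the sum of their actions $\sum h_j$, and decreases it if their order is strictly reversed in one step. Second, two different stationary sequences which agree at an interior index cross there. These facts give Aubry's crossing lemma: two different bi-infinite minimizing sequences meet or cross at most once. Define
\[
H(\xi,\xi')=\min\Big\{\sum_{j=0}^{r-1}h_j(x_j,x_{j+1}):\ x_0=\xi,\ x_r=\xi'\Big\}.
\]
Applied to minimizing chains, the same two facts show that $H$ satisfies the hypotheses of the following theorem. A sequence is called \emph{minimal} if each finite segment minimizes $\sum H$ with fixed ends.

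\begin{known}[{\cite[\S\S3--4]{Ban}}]\label{AM}
Let $H$ be continuous, with $H(\xi+1,\xi'+1)=H(\xi,\xi')$ and $H\to\infty$ as $|\xi'-\xi|\to\infty$. Assume that
\[
H(\xi,\xi')+H(\zeta,\zeta')<H(\xi,\zeta')+H(\zeta,\xi')\qquad\text{for }\xi<\zeta,\ \xi'<\zeta',
\]
and that two different minimal triples with the same middle term cross there. Let $\omega$ be irrational. Then the set $\mathcal M_\omega$ of minimal sequences with rotation number $\omega$ is nonempty and closed. There is a lift $\phi$ of a circle homeomorphism with rotation number $\omega$ such that $\xi_{n+1}=\phi(\xi_n)$ for all $\xi\in\mathcal M_\omega$. A finite segment of such a sequence is the only minimizer with its ends.
\end{known}

In particular $|\xi_{n+1}-\xi_n-\omega|<1$ on $\mathcal M_\omega$.

\begin{lemma}\label{gap}
There is $\beta\in\R$ such that $\xi_n\notin\beta+\Z$ for all $\xi\in\mathcal M_\omega$ and all $n$.
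\end{lemma}
\begin{proof}
The set $\mathcal M_\omega$ is invariant under shifts of the index and integer translations. So if the claim fails, every real number equals $\xi_0$ for exactly one $\xi\in\mathcal M_\omega$. Complete each $\xi$ to a minimizing sequence $(x_j)$ with $x_{rn}=\xi_n$. By the crossing lemma the completion is unique, and each $x_j$ is an increasing function of $x_0$. By compactness it is continuous. By \eqref{real} we get a continuous family of trajectories.

Let $x_0^*$ be the label of a grazing curve in $A_0$, and use a star for the corresponding trajectory. Suppose that $c_+(I^*)>0$, and take $x_0$ slightly larger than $x_0^*$. Its phase point $z\in A_0$ has offset $w>0$.

Since $x_{-1}>x_{-1}^*$, the point $z$ lies to the right of the image of the leaf $x_{-1}^*$. That curve passes through $z^*$ and has $du/dI>3/4$, while the grazing curve is steep. Hence
\[
I-I^*\le2w .
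\]
Since $x_1>x_1^*$, the point $P_0z$ lies to the right of the preimage under $L$ of the leaf $x_1^*$. That curve passes through $P_0z^*$ and has $du/dI<-3/4$, while the image of the grazing curve is steep. Hence
\[
\bar I-\bar I^*\ge-2|\bar w|\ge-Cw .
\]
On the other hand, \eqref{kick} and the first inequality give $\bar I-\bar I^*\le Cw-\frac12c_+(I^*)\sqrt w$. This is impossible for small $w$. If instead $c_-(I^*)>0$, we take $x_0<x_0^*$ and reverse the inequalities.
\end{proof}

The \emph{code} of $\zeta\in\mathcal M_\omega$ is the sequence $\kappa_n=\lfloor\zeta_n-\beta\rfloor$. An integer sequence $\kappa$ defines the \emph{boxes} $[\beta+\kappa_n,\beta+\kappa_n+1]$.

\begin{lemma}\label{box}
There is $n_0$ with the following property. Let $\zeta\in\mathcal M_\omega$, and let $(\xi_n)_{|n|\le n_0}$ minimize $\sum H$ among the sequences which lie in the boxes of $\zeta$ and have the same ends as $\xi$. Then $\xi_0\notin\beta+\Z$.
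\end{lemma}
\begin{proof}
Suppose not, and let $n_0\to\infty$. By Lemma \ref{gap} each term of the code is locally constant on $\mathcal M_\omega$. By compactness we obtain $\zeta\in\mathcal M_\omega$ and a bi-infinite sequence $\xi$ in its boxes, with $\xi_0\in\beta+\Z$, all of whose segments minimize within the boxes. We show that $\xi\in\mathcal M_\omega$, which contradicts Lemma \ref{gap}.

Let $\chi$ be the continuous nondecreasing map of degree one with $\chi\circ\phi=\chi+\omega$. For arbitrarily small $\varepsilon>0$ there is a translate $\zeta'\in\mathcal M_\omega$ of $\zeta$ with $\chi(\zeta'_n)=\chi(\zeta_n)+\varepsilon$. Then $\zeta'>\zeta$. Since $\omega$ is irrational, $\zeta_n'$ lies above the $n$-th box for infinitely many $n$ of each sign.

Between two such indices, $\min(\xi,\zeta')$ is an admissible competitor for $\xi$, and $\max(\xi,\zeta')$ is a competitor for $\zeta'$. So both are minimizers, and uniqueness gives $\xi\le\zeta'$. Arguing likewise from below and letting $\varepsilon\to0$, we find $\chi(\xi_n)=\chi(\zeta_n)$ for all $n$. The intervals $\chi^{-1}(\chi(\zeta_n))$ are pairwise disjoint modulo $1$. Therefore $\xi_n-\zeta_n\to0$ as $|n|\to\infty$.

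Since $\zeta$ lies in the boxes, the action of $\xi$ on $[-n,n]$ is at most that of $\zeta$ plus $o(1)$. If a finite modification lowered the action of $\xi$, then inserting the modified sequence into $\zeta$ would lower the action of $\zeta$ for large $n$. Hence $\xi$ is minimal.
\end{proof}

\begin{proof}[\textbf{End of the proof of Theorem \ref{main1}}]
The increments $(\kappa_{n+1}-\kappa_n)$ of the codes of $\mathcal M_\omega$ form a subshift on finitely many symbols. It has no periodic sequence, because all its sequences have mean $\omega$. Consider the subshift of finite type defined by its words of length $2n_0$. Let $\mathcal S$ be an irreducible component which contains a minimal subset of the original subshift. Then $\mathcal S$ is not a single cycle, so it has positive entropy.

Consider the sequences $\xi$ which lie in the boxes of some $\kappa$ with increments in $\mathcal S$, and which minimize within these boxes on every window $[n-n_0,n+n_0]$. Complete them by minimizing chains in all possible ways. Modulo $\Z$, we obtain a compact shift-invariant set of sequences $(x_j)$.

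By Lemma \ref{box} no $\xi_n$ is at an end of its box. So these sequences are stationary, and the increments of $\kappa$ depend continuously on them. Also $|\xi_{n+1}-\xi_n-\omega|\le3$. By \eqref{real} they represent billiard trajectories, whose initial points form a compact set $\Xi\subset A_0$ invariant under $F=F_{r-1}\circ\dots\circ F_0$. The increments define a continuous map $\Xi\to\mathcal S$ which intertwines $F$ and the shift.

Given a sequence in $\mathcal S$ of period $n>2n_0$, minimize the action over one period among the corresponding periodic sequences in its boxes. The minimizer also minimizes on each window, so it gives a fixed point of $F^n$ in $\Xi$. Periodic sequences are dense in $\mathcal S$, so the map is onto. This proves \textbf{C} in Case 2.
\end{proof}

\section{From the shift to the flow}\label{S.ent}
\begin{proof}[\textbf{Proof of Theorem \ref{main2}}]
By \textbf{C} the map $F$ has positive entropy. By the variational principle and Abramov's formula, so does its suspension with roof $t$. This suspension maps onto the compact invariant set $\bigcup_s\Phi^s(\Xi)$. Since $\Xi$ is a compact subset of a cross-section, the times at which a trajectory meets $\Xi$ are uniformly separated. So the factor map has finite fibres, and it preserves entropy \cite[Theorem 17]{Bow}.

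The subshift has exponentially many sequences of period $n$, for $n$ in an arithmetic progression. They give distinct fixed points of $F^n$, lying on periodic trajectories of length at most $Cn$. Each such trajectory contains at most $Cn$ points of $\Xi$, and the second claim follows.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{gutkin}}]
By Theorem \ref{main2} there is a compactly supported ergodic measure of positive entropy. A typical trajectory is recurrent and dense in the support. If the billiard were weakly integrable, the support would be a periodic trajectory or would lie on a compact invariant surface. But a continuous flow on a compact surface has zero entropy \cite{Yo}.
\end{proof}

\section{Examples}\label{S.ex}
The following tables illustrate the scope of the theorems and the role of the hypotheses.

\begin{example}
Let $K_0$ be a disc, and let $K_1,\dots,K_k$, $k\ge2$, be disjoint equal discs inside it with collinear centres. The only trajectories which never reach the wall are the $k-1$ two-bounce trajectories between neighbouring discs. So the scatterers alone generate no entropy. Theorem \ref{main2} applies for every admissible radius and spacing, including discs which almost touch each other and the wall.
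\end{example}

\begin{example}\label{ex2}
Let $k=1$, and let $\partial K_0$ and $\partial K_1$ be concentric circles. Angular momentum is conserved, and on each of its levels the return map to the wall is a rotation. Hence the entropy is zero, although \textbf{H1} holds.
\end{example}

\begin{example}
Consider the part of an ellipse which lies between the two branches of a confocal hyperbola. This table has four corners and is integrable. The two-bounce trajectory between the vertices of the hyperbola is hyperbolic. Its separatrices consist of the trajectories whose lines pass through a focus, and they coincide. Thus coinciding separatrices alone do not force chaos. Here no trajectory near the separatrices grazes the boundary, whereas Lemma \ref{graze} shows that grazing is unavoidable when the scatterers are closed convex curves.
\end{example}

\end{document}
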